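\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title{On Dedekind cuts and the exponent: two iterations suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dedekind cuts, trees, cardinal arithmetic, PCF, covering numbers, two-cardinal models}

\begin{abstract}
Let $\ded\kappa$ be the least cardinal bounding the number of cuts in every linear order of infinite size $\kappa$. Chernikov and Shelah showed that four iterations of $\ded$ reach $2^{\kappa}$, and asked for the optimal number. We show that it is two. In fact $2^{\kappa^{+}}\leq\ded(\ded\kappa)$ is a theorem of ZFC, and two steps reach $2^{\kappa}$ even if each step has to be witnessed by a single linear order. We also prove that $2^{\kappa}=\cf([\ded\kappa]^{\leq\kappa},\subseteq)$. It follows that $\beth_{n}(\kappa)$ is always reached in $2n$ iterations, and in $\lceil3n/2\rceil$ iterations if $0^{\sharp}$ does not exist. Both numbers are shown to be optimal, the first one relative to large cardinals.
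\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\kappa$ and $\lambda$ are infinite cardinals, and a \emph{cut} of a linear order is an initial segment of it. Let
\[
\ded\kappa=\sup\left\{ \chi:\text{some linear order of size}\leq\kappa\text{ has }\chi\text{ cuts}\right\} ,
\]
and let $\ded^{n}$ be the $n$-th iterate of this function. Following \cite{CS}, we write $\chi\leq^{+}\ded\kappa$ if there is a single linear order of size $\leq\kappa$ with at least $\chi$ cuts.

One always has $\kappa<\ded\kappa\leq2^{\kappa}$, so $\ded$ agrees with the exponent under GCH. By a theorem of Baumgartner \cite{Baum} they agree at $\kappa$ whenever $2^{\kappa}<\kappa^{+\omega}$, whereas Mitchell \cite{Mitchell} produced models with $\ded\kappa<2^{\kappa}$, for instance for $\kappa=\aleph_{1}$. Chernikov, Kaplan and Shelah \cite{CKS} obtained the consistency of $\ded\kappa<(\ded\kappa)^{\aleph_{0}}$. These comparisons matter in model theory, since $\ded\kappa$, $(\ded\kappa)^{\aleph_{0}}$ and $2^{\kappa}$ are the stability functions of countable unstable theories \cite{Keisler}. The best previous ZFC bound known to us on the distance between $\ded$ and the exponent is due to Chernikov and Shelah.

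\begin{fact}\label{fac:CS}
\cite[Theorem 2.10, Corollary 2.11]{CS} For every $\kappa$:
\begin{enumerate}
\item $2^{\kappa}\leq\ded^{4}\kappa$;
\item there are $\lambda_{0},\ldots,\lambda_{6}$ with $\lambda_{0}\leq\kappa$, $2^{\kappa}\leq\lambda_{6}$ and $\lambda_{i+1}\leq^{+}\ded\lambda_{i}$ for $i<6$.
\end{enumerate}
\end{fact}

In \cite[Problem 2.12]{CS} they ask for the least number of iterations that works in (1), and how the required number depends on the model of set theory.

In Section \ref{sec:two} we answer the first question. We prove in ZFC that
\[
2^{\kappa}\leq2^{\kappa^{+}}\leq\ded(\ded\kappa)
\]
for every $\kappa$ (Theorem \ref{thm:main}). One iteration is not enough by Mitchell's theorem, and GCH shows that $\kappa^{+}$ cannot be replaced by $\kappa^{++}$. The six steps in Fact \ref{fac:CS}(2) are also reduced to two (Theorem \ref{thm:attained}). Along the way we get the exact formula
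\[
2^{\kappa}=\cf\left([\ded\kappa]^{\leq\kappa},\subseteq\right).
\]

The argument of \cite{CS}, which builds on \cite{Sh410,Sh430}, goes through the cardinals at which the continuum function jumps. We work instead with the single function $\lambda\mapsto\cf([\lambda]^{\leq\kappa},\subseteq)^{\aleph_{0}}$. Two theorems of Shelah's PCF theory imply that it is idempotent above $\kappa^{\aleph_{0}}$. An elementary construction then shows that its value at such a $\lambda$ is at most the number of branches of one tree with $\lambda$ nodes.

In Section \ref{sec:beth} we turn to the second question. A dependence on large cardinals appears once the exponent is iterated as well. Our main theorem gives $\beth_{n}(\kappa)\leq\ded^{2n}\kappa$, and starting from supercompact cardinals we construct a model where $2n$ iterations are needed. If $0^{\sharp}$ does not exist, then $\lceil3n/2\rceil$ iterations suffice, and this many are needed in a forcing extension of $L$. In Section \ref{sec:models} we draw the consequences for the two-cardinal models of the dependent theories constructed in \cite{CS}.

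\section{On two iterations of $\ded$}\label{sec:two}

\subsection{On cofinal families and pseudo-powers}

\begin{defn}
For $\lambda\geq\kappa$ let
\[
c_{\kappa}(\lambda)=\lambda+\cf\left([\lambda]^{\leq\kappa},\subseteq\right),\qquad h_{\kappa}(\lambda)=c_{\kappa}(\lambda)^{\aleph_{0}}.
\]
\end{defn}

The summand $\lambda$ matters only for $\lambda=\kappa$, because a cofinal family has to cover $\lambda$.

\begin{rem}\label{rem:basic}
\leavevmode
\begin{enumerate}
\item Both functions are non-decreasing in $\lambda$, $c_{\kappa}(\kappa)=\kappa$, and $\lambda\leq c_{\kappa}(\lambda)\leq h_{\kappa}(\lambda)\leq\lambda^{\kappa}$.
\item If $\cf\lambda>\kappa$, then $c_{\kappa}(\lambda)=\lambda+\sup\{c_{\kappa}(\rho):\kappa\leq\rho<\lambda\}$, as every member of $[\lambda]^{\leq\kappa}$ is bounded in $\lambda$.
\item If $\lambda\geq\kappa^{+}$, then $c_{\kappa}(\lambda)\leq c_{\kappa^{+}}(\lambda)$. Indeed, take a cofinal family in $[\lambda]^{\leq\kappa^{+}}$ and replace each member $A$ by a cofinal family in $[A]^{\leq\kappa}$ of size $\leq\kappa^{+}$.
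\end{enumerate}
\end{rem}

For $\cf\nu\leq\kappa<\nu$, the pseudo-power $\pp_{\kappa}(\nu)$ is the supremum of the cardinals $\cf(\prod\mathfrak{a}/U)$, where $\mathfrak{a}$ is a cofinal subset of $\nu$ consisting of at most $\kappa$ regular cardinals and $U$ is an ultrafilter on $\mathfrak{a}$ containing no bounded set. We have
\begin{equation}\label{eq:pp}
\pp_{\kappa}(\nu)\leq c_{\kappa}(\nu).
\end{equation}
To see this, we may assume that $\min\mathfrak{a}>\kappa$. Then the functions $\rho\mapsto\sup(A\cap\rho)$, for $A$ in a cofinal subfamily of $[\nu]^{\leq\kappa}$, are cofinal in $\prod\mathfrak{a}$.

The following two theorems of Shelah are all that we need from PCF theory.

\begin{fact}\label{fac:pcf}
\leavevmode
\begin{enumerate}
\item \cite[II.2.3(2)]{ShCA} If $\kappa<\nu_{0}<\nu\leq\pp_{\kappa}(\nu_{0})$, where $\nu_{0}$ and $\nu$ are cardinals of cofinality $\leq\kappa$, then $\pp_{\kappa}(\nu)\leq\pp_{\kappa}(\nu_{0})$.
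\item \cite[II.5.4]{ShCA} Let $\aleph_{1}\leq\kappa<\pi$, and assume that $\pp_{\kappa}(\nu)\leq\pi$ for all cardinals $\nu$ with $\cf\nu\leq\kappa<\nu\leq\pi$. Then there is $\mathcal{P}\subseteq[\pi]^{\leq\kappa}$ of size $\leq\pi$ such that every member of $[\pi]^{\leq\kappa}$ is contained in a union of countably many members of $\mathcal{P}$.
\end{enumerate}
\end{fact}

Item (1) is also quoted in \cite[Fact 2.4(3)]{CS}. Item (2) is a special case of the ``cov vs.\ pp'' theorem, of which \cite{Eisworth} gives a recent direct proof. That theorem computes the least size of such a family as
\[
\cov(\pi,\kappa^{+},\kappa^{+},\aleph_{1})=\pi+\sup\left\{ \pp_{\Gamma(\kappa^{+},\aleph_{1})}(\nu):\aleph_{1}\leq\cf\nu\leq\kappa<\nu\leq\pi\right\} ,
\]
where $\pp_{\Gamma(\kappa^{+},\aleph_{1})}(\nu)\leq\pp_{\kappa}(\nu)$ is the version of the pseudo-power which only counts true cofinalities modulo countably complete ideals.

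\begin{lem}\label{lem:pi}
For every $\lambda\geq\kappa$ there is a cardinal $\pi$ such that $\lambda\leq\pi\leq c_{\kappa}(\lambda)$ and $c_{\kappa}(\pi)\leq\pi^{\aleph_{0}}$.
\end{lem}

\begin{proof}
If $\kappa=\aleph_{0}$ or $\lambda=\kappa$, take $\pi=\lambda$. So assume $\aleph_{1}\leq\kappa<\lambda$, and let $S$ be the class of cardinals $\nu$ with $\cf\nu\leq\kappa<\nu$. It is enough to find $\pi\in[\lambda,c_{\kappa}(\lambda)]$ such that
\begin{equation}\label{eq:closed}
\pp_{\kappa}(\nu)\leq\pi\text{ for all }\nu\in S\text{ with }\nu\leq\pi.
\end{equation}
For then the countable unions of members of the family given by Fact \ref{fac:pcf}(2) are cofinal in $[\pi]^{\leq\kappa}$.

If \eqref{eq:closed} holds for $\pi=\lambda$, we are done. Otherwise let $\nu_{0}\leq\lambda$ be the least member of $S$ with $\pp_{\kappa}(\nu_{0})>\lambda$, and put $\pi=\pp_{\kappa}(\nu_{0})$. By \eqref{eq:pp}, $\pi\leq c_{\kappa}(\nu_{0})\leq c_{\kappa}(\lambda)$. Let $\nu\in S$ with $\nu\leq\pi$. If $\nu<\nu_{0}$, then $\pp_{\kappa}(\nu)\leq\lambda$ by minimality. If $\nu>\nu_{0}$, then $\pp_{\kappa}(\nu)\leq\pi$ by Fact \ref{fac:pcf}(1). Hence \eqref{eq:closed} holds.
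\end{proof}

\begin{lem}\label{lem:omega}
If $\lambda\geq\kappa^{\aleph_{0}}$, then $c_{\kappa}(\lambda^{\aleph_{0}})=c_{\kappa}(\lambda)$.
\end{lem}

\begin{proof}
Let $\mathcal{P}$ be cofinal in $[\lambda]^{\leq\kappa}$ with $|\mathcal{P}|\leq c_{\kappa}(\lambda)$. For $A\in\mathcal{P}$ the set of sequences ${}^{\omega}A$ has size at most $\kappa^{\aleph_{0}}\leq\lambda$, so there is a cofinal $\mathcal{Q}_{A}\subseteq[{}^{\omega}A]^{\leq\kappa}$ of size $\leq c_{\kappa}(\lambda)$. Any set of at most $\kappa$ sequences from ${}^{\omega}\lambda$ is contained in ${}^{\omega}A$ for some $A\in\mathcal{P}$. Thus $\bigcup_{A\in\mathcal{P}}\mathcal{Q}_{A}$ is cofinal in $[{}^{\omega}\lambda]^{\leq\kappa}$, and it has size $\leq c_{\kappa}(\lambda)$. As it covers ${}^{\omega}\lambda$, also $\lambda^{\aleph_{0}}\leq c_{\kappa}(\lambda)$. So $c_{\kappa}(\lambda^{\aleph_{0}})\leq c_{\kappa}(\lambda)$, and the converse holds by monotonicity.
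\end{proof}

\begin{prop}\label{prop:fixed}
Let $\lambda\geq\kappa$ and $\chi=h_{\kappa}(\lambda)$. If $\lambda\geq\kappa^{\aleph_{0}}$ or $\chi>\kappa^{\aleph_{0}}$, then $c_{\kappa}(\chi)=h_{\kappa}(\chi)=\chi$.
\end{prop}

\begin{proof}
Take $\pi$ from Lemma \ref{lem:pi}. Then $\pi\leq c_{\kappa}(\lambda)\leq c_{\kappa}(\pi)\leq\pi^{\aleph_{0}}$, and therefore $\chi=\pi^{\aleph_{0}}$. Each of the two assumptions implies $\pi\geq\kappa^{\aleph_{0}}$. By Lemma \ref{lem:omega},
\[
c_{\kappa}(\chi)=c_{\kappa}(\pi^{\aleph_{0}})=c_{\kappa}(\pi)\leq\pi^{\aleph_{0}}=\chi.
\]
Hence $c_{\kappa}(\chi)=\chi$ and $h_{\kappa}(\chi)=\chi^{\aleph_{0}}=\chi$.
\end{proof}

\subsection{Trees from cofinal families}

The height of each tree considered below is an infinite cardinal, and a \emph{branch} is a chain meeting all the levels. We use the standard passage from trees to linear orders (see \cite{Baum}).

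\begin{fact}\label{fac:tree}
If a tree with at most $\lambda$ nodes has at least $\chi$ branches, then $\chi\leq^{+}\ded\lambda$. In particular, the tree ${}^{<\omega}\lambda$ shows that $\lambda^{\aleph_{0}}\leq^{+}\ded\lambda$.
\end{fact}

Indeed, if the nodes are ordered lexicographically, each one preceding its extensions, then distinct branches generate distinct cuts.

Counting branches by covering them with small subtrees, as in the next lemma, is a well-known device; compare \cite[\S2]{Sh589}.

\begin{lem}\label{lem:count}
Let $\lambda\geq\kappa$.
\begin{enumerate}
\item A tree of height $\leq\kappa$ with at most $\lambda$ nodes has at most $c_{\kappa}(\lambda)\cdot\ded\kappa$ branches.
\item If $\lambda\geq\ded\kappa$ and $c_{\kappa}(\lambda)=\lambda$, then $\lambda^{\kappa}=\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the tree $T$, and fix a cofinal family in $[T]^{\leq\kappa}$ of size $\leq c_{\kappa}(\lambda)$. As the height is $\leq\kappa$, we may assume that its members are closed downwards, and every branch is contained in one of them. By Fact \ref{fac:tree}, each member contains at most $\ded\kappa$ branches.

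(2) Otherwise let $\theta\leq\kappa$ be least with $\lambda^{\theta}>\lambda$. The tree ${}^{<\theta}\lambda$ has $\lambda$ nodes and $\lambda^{\theta}$ branches, contradicting (1).
\end{proof}

Now we go in the opposite direction and produce a tree with many branches. Shelah's constructions (\cite[II.3.5]{ShCA}, \cite[4.3]{Sh410}) obtain such trees from scales, with a separate tree for each regular cardinal that is to be reached. The countable power in the definition of $h_{\kappa}$ allows us to use a closure argument instead. It gives a single tree, and works in every cofinality.

\begin{lem}\label{lem:tree}
Assume that $\theta=\cf\mu\leq\kappa<\mu$, and that $h_{\kappa}(\rho)\leq\lambda$ for all cardinals $\rho\in[\kappa,\mu)$. Then there is a tree of height $\theta$ with at most $\lambda$ nodes and at least $h_{\kappa}(\mu)$ branches.
\end{lem}

\begin{proof}
Fix an increasing sequence of cardinals $\langle\mu_{i}:i<\theta\rangle$ cofinal in $\mu$, with $\mu_{0}\geq\kappa$. For $i<\theta$ choose a cofinal $\mathcal{P}_{i}\subseteq[\mu_{i}]^{\leq\kappa}$ which is closed under countable unions and has size at most $c_{\kappa}(\mu_{i})^{\aleph_{0}}=h_{\kappa}(\mu_{i})$. Let
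\[
\mathcal{B}=\left\{ X\in[\mu]^{\leq\kappa}:X\cap\mu_{i}\in\mathcal{P}_{i}\text{ for all }i<\theta\right\} .
\]

We claim that $\mathcal{B}$ is cofinal in $[\mu]^{\leq\kappa}$. Let $X_{0}\in[\mu]^{\leq\kappa}$. Given $X_{n}$, choose for each $i<\theta$ some $A_{n,i}\in\mathcal{P}_{i}$ containing $X_{n}\cap\mu_{i}$, and let $X_{n+1}=\bigcup_{i<\theta}A_{n,i}$. This set has size $\leq\kappa$ since $\theta\leq\kappa$. Put $X=\bigcup_{n<\omega}X_{n}$. For all $n$ and $i$ we have
\[
X_{n}\cap\mu_{i}\subseteq A_{n,i}\subseteq X_{n+1}\cap\mu_{i},
\]
so $X\cap\mu_{i}=\bigcup_{n<\omega}A_{n,i}\in\mathcal{P}_{i}$. Thus $X_{0}\subseteq X\in\mathcal{B}$, proving the claim. As $\mu>\kappa$, it follows that $|\mathcal{B}|\geq c_{\kappa}(\mu)$.

For $\bar{Y}=\langle Y_{n}:n<\omega\rangle\in{}^{\omega}\mathcal{B}$ and $i<\theta$, let $t_{i}(\bar{Y})=(i,\langle Y_{n}\cap\mu_{i}:n<\omega\rangle)$. If $j<i$, then $t_{j}(\bar{Y})$ is determined by $t_{i}(\bar{Y})$. So these pairs form a tree of height $\theta$, in which the predecessors of $t_{i}(\bar{Y})$ are the $t_{j}(\bar{Y})$ with $j<i$. Its $i$-th level has size at most $|\mathcal{P}_{i}|^{\aleph_{0}}\leq h_{\kappa}(\mu_{i})\leq\lambda$. Since $\theta\leq\kappa\leq\lambda$, it has at most $\lambda$ nodes. Distinct sequences $\bar{Y}$ give distinct branches, so there are at least $|\mathcal{B}|^{\aleph_{0}}\geq h_{\kappa}(\mu)$ branches.
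\end{proof}

\begin{prop}\label{prop:tree}
If $\lambda\geq\kappa^{\aleph_{0}}$, then there is a tree of regular height $\leq\kappa$ with at most $\lambda$ nodes and at least $h_{\kappa}(\lambda)$ branches. In particular $h_{\kappa}(\lambda)\leq^{+}\ded\lambda$.
\end{prop}

\begin{proof}
If $h_{\kappa}(\lambda)=\lambda^{\aleph_{0}}$, the tree ${}^{<\omega}\lambda$ works. Assume that $h_{\kappa}(\lambda)>\lambda^{\aleph_{0}}$, and let $\mu\in[\kappa,\lambda]$ be the least cardinal with $h_{\kappa}(\mu)>\lambda$. As $h_{\kappa}(\kappa)=\kappa^{\aleph_{0}}\leq\lambda$, we have $\mu>\kappa$. As $h_{\kappa}(\mu)>\kappa^{\aleph_{0}}$, Proposition \ref{prop:fixed} applies to $\mu$ and gives
\[
h_{\kappa}(\mu)\leq h_{\kappa}(\lambda)\leq h_{\kappa}(h_{\kappa}(\mu))=h_{\kappa}(\mu).
\]
If $\cf\mu>\kappa$, then $c_{\kappa}(\mu)\leq\lambda$ by Remark \ref{rem:basic}(2) and the minimality of $\mu$. This gives $h_{\kappa}(\lambda)=h_{\kappa}(\mu)\leq\lambda^{\aleph_{0}}$, contrary to our assumption. So $\cf\mu\leq\kappa$, and Lemma \ref{lem:tree} provides the tree.
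\end{proof}

\subsection{Reaching the exponent in two steps}

For $\lambda\geq2^{\kappa}$ the next statement is classical (for the tree, see e.g.\ \cite[Proposition 10.9]{CJ}). The point is that it holds from $\ded\kappa$ on.

\begin{thm}\label{thm:formula}
Let $\lambda\geq\ded\kappa$. Then:
\begin{enumerate}
\item some tree of regular height $\leq\kappa$ with at most $\lambda$ nodes has $\lambda^{\kappa}$ branches;
\item $\lambda^{\kappa}=\cf([\lambda]^{\leq\kappa},\subseteq)$.
\end{enumerate}
In particular $2^{\kappa}=\cf([\ded\kappa]^{\leq\kappa},\subseteq)\leq^{+}\ded(\ded\kappa)$.
\end{thm}

\begin{proof}
Let $\chi=h_{\kappa}(\lambda)$. By Fact \ref{fac:tree} we have $\lambda\geq\kappa^{\aleph_{0}}$, so $c_{\kappa}(\chi)=\chi$ by Proposition \ref{prop:fixed}. Lemma \ref{lem:count}(2) gives $\chi^{\kappa}=\chi$. Since $\lambda\leq\chi\leq\lambda^{\kappa}$, we get $\chi=\lambda^{\kappa}$, and (1) follows from Proposition \ref{prop:tree}. Applying Lemma \ref{lem:count}(1) to this tree, we get $\lambda^{\kappa}\leq c_{\kappa}(\lambda)\cdot\ded\kappa=c_{\kappa}(\lambda)$, which proves (2). For the last assertion note that $(\ded\kappa)^{\kappa}=2^{\kappa}$.
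\end{proof}

Using Proposition \ref{prop:tree} for $\kappa^{+}$ improves the bound by one more cardinal.

\begin{thm}\label{thm:main}
For every infinite cardinal $\kappa$ we have $2^{\kappa^{+}}\leq\ded(\ded\kappa)$.
\end{thm}

\begin{proof}
Let $\lambda=\ded\kappa$. By Hausdorff's formula $(\kappa^{+})^{\aleph_{0}}=\kappa^{+}\cdot\kappa^{\aleph_{0}}\leq\lambda$. Put $\chi=h_{\kappa^{+}}(\lambda)$. Propositions \ref{prop:fixed} and \ref{prop:tree}, with $\kappa^{+}$ in place of $\kappa$, give
\[
c_{\kappa^{+}}(\chi)=\chi\leq\ded\lambda.
\]
By Remark \ref{rem:basic}(3) also $c_{\kappa}(\chi)=\chi$. As $\chi\geq\ded\kappa$, Lemma \ref{lem:count}(2) yields $2^{\kappa}\leq\chi$. So the tree ${}^{<\kappa^{+}}2$ has at most $\chi$ nodes. By Lemma \ref{lem:count}(1) for $\kappa^{+}$, and since $\kappa^{+}\leq\lambda$,
\[
2^{\kappa^{+}}\leq c_{\kappa^{+}}(\chi)\cdot\ded(\kappa^{+})\leq\ded\lambda.\qedhere
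\]
\end{proof}

For the target $2^{\kappa}$, neither of the two steps requires a supremum.

\begin{thm}\label{thm:attained}
For every infinite cardinal $\kappa$ there is $\lambda$ such that $\lambda\leq^{+}\ded\kappa$ and $2^{\kappa}\leq^{+}\ded\lambda$.
\end{thm}

\begin{proof}
Let $\delta=\ded\kappa$.

\emph{Case 1: $\delta\leq^{+}\ded\kappa$, i.e.\ the supremum is attained.} Then $\lambda=\delta$ works by Theorem \ref{thm:formula}.

\emph{Case 2: $\delta=2^{\kappa}$.} Let $\theta\leq\kappa$ be least with $2^{\theta}=2^{\kappa}$, and let $\lambda$ be the size of the tree ${}^{<\theta}2$. Then $2^{\kappa}\leq^{+}\ded\lambda$. Moreover $\lambda$ is a sum of at most $\kappa$ cardinals below $2^{\kappa}$, and $\cf(2^{\kappa})>\kappa$. Hence $\lambda<\delta$, and so $\lambda\leq^{+}\ded\kappa$.

\emph{Case 3: the supremum is not attained and $\delta<2^{\kappa}$.} Then $\kappa^{\aleph_{0}}<\delta$ by Fact \ref{fac:tree}. Also $\cf\delta>\kappa$, since otherwise an ordered sum of $\cf\delta$ linear orders of size $\leq\kappa$ would attain the supremum. By Theorem \ref{thm:formula}, $c_{\kappa}(\delta)=2^{\kappa}>\delta$. So by Remark \ref{rem:basic}(2) there is $\lambda$ with $\kappa^{\aleph_{0}}\leq\lambda<\delta$ and $c_{\kappa}(\lambda)>\delta$. Put $\chi=h_{\kappa}(\lambda)>\delta$. Then $c_{\kappa}(\chi)=\chi$ by Proposition \ref{prop:fixed}, so $2^{\kappa}\leq\chi$ by Lemma \ref{lem:count}(2). Finally $\chi\leq^{+}\ded\lambda$ by Proposition \ref{prop:tree}.
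\end{proof}

\section{On the number of iterations needed for $\beth_{n}$}\label{sec:beth}

\subsection{Upper bounds}

In the absence of large cardinals, the value of $\ded\kappa$ determines $2^{\kappa}$.

\begin{prop}\label{prop:sharp}
Assume that $0^{\sharp}$ does not exist. Then $2^{\kappa}=\ded\kappa$ if $\cf(\ded\kappa)>\kappa$, and $2^{\kappa}=(\ded\kappa)^{+}$ otherwise.
\end{prop}

\begin{proof}
As $\ded\aleph_{0}=2^{\aleph_{0}}$, we may assume that $\kappa$ is uncountable. Let $\lambda\geq\kappa$. By Jensen's covering theorem (see \cite[Chapter 18]{Jech}), the constructible members of $[\lambda]^{\leq\kappa}$ are cofinal in it. There are at most $\lambda^{+}$ of them, so $c_{\kappa}(\lambda)\leq\lambda^{+}$. By Remark \ref{rem:basic}(2) it follows that $c_{\kappa}(\lambda)=\lambda$ whenever $\cf\lambda>\kappa$. Now use $2^{\kappa}=c_{\kappa}(\ded\kappa)$ and $\cf(2^{\kappa})>\kappa$.
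\end{proof}

\begin{rem}
The consistency of $\ded\kappa<(\ded\kappa)^{\aleph_{0}}<2^{\kappa}$ is mentioned as an open question in \cite{CS}. We do not settle it, but by Proposition \ref{prop:sharp} these inequalities imply that $0^{\sharp}$ exists.
\end{rem}

\begin{thm}\label{thm:upper}
Let $n<\omega$.
\begin{enumerate}
\item $\beth_{n}(\kappa)\leq\ded^{2n}\kappa$ for every $\kappa$.
\item If $0^{\sharp}$ does not exist, then $\beth_{n}(\kappa)\leq\ded^{\lceil3n/2\rceil}\kappa$ for every $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) follows from Theorem \ref{thm:main} by induction, as $\ded$ is non-decreasing. For (2), Proposition \ref{prop:sharp} and Theorem \ref{thm:main}, the latter applied to the cardinal $\ded\kappa$, give
\[
\beth_{2}(\kappa)\leq2^{(\ded\kappa)^{+}}\leq\ded^{3}\kappa.
\]
By induction $\beth_{2k}(\kappa)\leq\ded^{3k}\kappa$, and then $\beth_{2k+1}(\kappa)\leq\ded^{3k+2}\kappa$ by (1).
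\end{proof}

\subsection{Optimality}

We show that equality is consistent in both parts of Theorem \ref{thm:upper}. Since $\ded^{m}\kappa$ is strictly increasing in $m$, this means that no iteration can be saved. Both models repeat Mitchell's configuration \cite{Mitchell}, in which $2^{\tau}$ is singular of cofinality $\tau^{+}$, at several cardinals $\tau$. To bound the number of cuts we use the following form of an argument of Baumgartner \cite{Baum}.

\begin{lem}\label{lem:cc}
Let $\tau$ be an infinite cardinal and $\kappa=\tau^{+}$. Let $V[G]$ be an extension of $V$ by a cardinal-preserving $\kappa$-c.c.\ forcing. Then $\ded\kappa\leq2^{\tau}+(2^{\kappa})^{V}$ holds in $V[G]$.
\end{lem}

\begin{proof}
In $V[G]$, let $\prec$ be a linear order on $\kappa$. At most $\kappa^{\tau}=2^{\tau}$ cuts have a cofinal subset of size $\leq\tau$. Call the other cuts \emph{long}. If $C$ is long and $\xi<\kappa$, then some $x\in C$ is $\prec$-above all members of $C\cap\xi$, and then $C\cap\xi=\{y<\xi:y\prec x\}$. So for each $\xi<\kappa$ the long cuts have at most $\kappa$ distinct traces on $\xi$.

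Now work in $V$, and suppose that a condition $p$ forces $\langle\dot{C}_{\alpha}:\alpha<(2^{\kappa})^{+}\rangle$ to be distinct long cuts of a linear order on $\kappa$. By the chain condition and the regularity of $\kappa$, for $\alpha<\beta$ there is $\xi_{\alpha,\beta}<\kappa$ such that $p$ forces $\dot{C}_{\alpha}\cap\xi_{\alpha,\beta}\neq\dot{C}_{\beta}\cap\xi_{\alpha,\beta}$. By the Erd\H{o}s--Rado theorem $(2^{\kappa})^{+}\to(\kappa^{+})_{\kappa}^{2}$, there is a set of size $\kappa^{+}$ on whose pairs $\xi_{\alpha,\beta}$ has a constant value $\xi$. Then $p$ forces that there are $\kappa^{+}$ distinct traces on $\xi$, a contradiction.
\end{proof}

As usual, $\Add(\tau,\mu)$ is the forcing adding $\mu$ Cohen subsets of the regular cardinal $\tau$ by conditions of size $<\tau$.

\begin{thm}\label{thm:easton}
There is a set-generic extension of $L$ in which $\ded^{\lceil3n/2\rceil}\aleph_{1}=\beth_{n}(\aleph_{1})$ for all $n<\omega$.
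\end{thm}

\begin{proof}
In $L$, define cardinals by induction on $i<\omega$. Let $\tau_{0}=\aleph_{0}$ and $\kappa_{i}=\tau_{i}^{+}$, let $\mu_{i}>\kappa_{i}$ be a cardinal of cofinality $\kappa_{i}$, and let $\tau_{i+1}=\mu_{i}^{++}$. Force with the Easton product of all the $\Add(\tau_{i},\mu_{i})$ and $\Add(\mu_{i}^{+},\kappa_{i+1})$. By the standard analysis of Easton forcing (see \cite[Chapter 15]{Jech}), cofinalities are preserved, and in the extension
\[
2^{\tau_{i}}=\mu_{i},\qquad2^{\kappa_{i}}=2^{\mu_{i}}=\mu_{i}^{+},\qquad2^{\mu_{i}^{+}}=\kappa_{i+1}.
\]
Thus $\beth_{2i}(\aleph_{1})=\kappa_{i}$ and $\beth_{2i+1}(\aleph_{1})=\mu_{i}^{+}$.

Fix $i$, and force first with the factors adding subsets to cardinals above $\tau_{i}$. Their product is $\mu_{i}^{+}$-closed. So in the intermediate model $2^{\kappa_{i}}=\kappa_{i}^{+}<\mu_{i}$ and $\tau_{i}^{<\tau_{i}}=\tau_{i}$, and the product of the remaining factors is $\kappa_{i}$-c.c.\ there. By Lemma \ref{lem:cc}, $\ded\kappa_{i}\leq\mu_{i}$ in the final model. Hence
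\[
\ded^{2}\kappa_{i}\leq2^{\mu_{i}}=\mu_{i}^{+},\qquad\ded^{3}\kappa_{i}\leq2^{\mu_{i}^{+}}=\kappa_{i+1}.
\]
By induction $\ded^{3i}\aleph_{1}\leq\beth_{2i}(\aleph_{1})$ and $\ded^{3i+2}\aleph_{1}\leq\beth_{2i+1}(\aleph_{1})$. The reverse inequalities hold by Theorem \ref{thm:upper}(2), as $0^{\sharp}$ does not exist in a set-generic extension of $L$.
\end{proof}

For the second model we make the singular cardinal hypothesis fail at each $\mu_{i}$, using two standard tools. Recall that for normal measures $U,U'$ on $\mu$, $U$ is below $U'$ in the \emph{Mitchell order} if there is $f:\mu\to V_{\mu}$ such that for all $X\subseteq\mu$,
\[
X\in U\iff\{\alpha<\mu:X\cap\alpha\in f(\alpha)\}\in U'.
\]
A supercompact cardinal $\mu$ carries Mitchell-increasing sequences of normal measures of every length $<\mu$. By the description above, such a sequence remains a Mitchell-increasing sequence of normal measures in any outer model with the same subsets of $\mu$.

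\begin{fact}\label{fac:large}
\leavevmode
\begin{enumerate}
\item \cite{Laver} If $\mu$ is supercompact and $\rho<\mu$, then there is a $\rho$-directed closed forcing of size $\mu$ after which $\mu$ is supercompact and remains so under any further $\mu$-directed closed forcing.
\item \cite{Magidor} Let $\kappa<\mu$ be regular and uncountable, and assume that $\mu$ carries a Mitchell-increasing sequence of normal measures of length $\kappa$. Then there is a $\mu^{+}$-c.c.\ forcing of size $\leq2^{\mu}$ which preserves cardinals, adds no subsets of $\kappa$, and makes $\mu$ a strong limit cardinal of cofinality $\kappa$.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:magidor}
Let $1\leq N<\omega$. Relative to the existence of $N$ supercompact cardinals, it is consistent that $\ded^{2n}\aleph_{1}=\beth_{n}(\aleph_{1})$ for all $n\leq N$.
\end{thm}

\begin{proof}
We may start with GCH and supercompact cardinals $\mu_{0}<\ldots<\mu_{N-1}$. Apply Fact \ref{fac:large}(1) to them in increasing order, making the forcing for $\mu_{i+1}$ be $\mu_{i}^{+}$-directed closed. As small forcing preserves supercompactness, we get a model $M$ in which, for every $i<N$, $2^{\mu_{i}}=\mu_{i}^{+}$ and the supercompactness of $\mu_{i}$ is indestructible by $\mu_{i}$-directed closed forcing. In $M$ put
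\[
\tau_{0}=\aleph_{0},\qquad\tau_{i+1}=\mu_{i}^{+}\quad(i<N),\qquad\kappa_{i}=\tau_{i}^{+}\quad(i\leq N).
\]
So $\kappa_{0}=\aleph_{1}$ and $\kappa_{i}<\mu_{i}<\mu_{i}^{++}=\kappa_{i+1}$.

Going downwards, we construct generic extensions $M=M_{N}\subseteq M_{N-1}\subseteq\ldots\subseteq M_{0}$, all with the same cardinals, such that for $1\leq i\leq N$:
\begin{itemize}
\item[$(*)_{i}$] $M_{i}$ and $M$ have the same functions from $\mu_{i-1}$ to $\kappa_{i}$.
\end{itemize}
Given $M_{i+1}$, we obtain $M_{i}$ in three steps.

\emph{Step 1.} By $(*)_{i+1}$, in $M_{i+1}$ the cardinal $\mu_{i}$ is inaccessible and $2^{\mu_{i}}=\mu_{i}^{+}$. The forcing $\Add(\mu_{i},\kappa_{i+1})$ is the same in $M$ and in $M_{i+1}$, and in both models it is $\mu_{i}$-closed, $\mu_{i}^{+}$-c.c.\ and of size $\kappa_{i+1}$. So, again by $(*)_{i+1}$, the two models have the same nice names for subsets of $\mu_{i}$. Let $A$ be generic for this forcing over $M_{i+1}$. Then $M[A]$ and $M_{i+1}[A]$ have the same subsets of $\mu_{i}$, and $\mu_{i}$ is supercompact in $M[A]$. Hence in $M_{i+1}[A]$ there is a Mitchell-increasing sequence of normal measures on $\mu_{i}$ of length $\kappa_{i}$. Also $2^{\mu_{i}}=\kappa_{i+1}$ there.

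\emph{Step 2.} Let $W_{i}$ be the extension of $M_{i+1}[A]$ given by Fact \ref{fac:large}(2). In $W_{i}$ the cardinal $\mu_{i}$ is a strong limit of cofinality $\kappa_{i}$, and counting nice names shows that the value of $2^{\mu_{i}}$ is unchanged. Therefore
\begin{equation}\label{eq:W}
W_{i}\models\quad2^{\kappa_{i}}<\mu_{i},\quad\mu_{i}^{\tau_{i}}=\mu_{i},\quad\mu_{i}^{\kappa_{i}}=2^{\mu_{i}}=\kappa_{i+1}.
\end{equation}
Moreover $W_{i}$ has the same subsets of $\kappa_{i}$ as $M$. In particular $\tau_{i}^{<\tau_{i}}=\tau_{i}$ in $W_{i}$.

\emph{Step 3.} Let $M_{i}$ be an extension of $W_{i}$ by $\Add(\tau_{i},\mu_{i})^{W_{i}}$. This forcing is $\tau_{i}$-closed, $\kappa_{i}$-c.c.\ and of size $\mu_{i}$. So it preserves cardinals. If $i\geq1$, it adds no sequences of ordinals of length $\mu_{i-1}$, which gives $(*)_{i}$.

We check that $M_{0}$ is as required. Fix $i<N$. The model $M_{0}$ is obtained from $W_{i}$ by a finite iteration, consisting of Step 3 for $i$ and of the three steps for each $j<i$. Every iterand is $\kappa_{i}$-c.c.\ and has size $\leq\mu_{i}$. So the iteration is $\kappa_{i}$-c.c., and by counting nice names every iterand preserves the equalities $\mu_{i}^{\tau_{i}}=\mu_{i}$ and $2^{\mu_{i}}=\kappa_{i+1}$. Since Step 3 adds $\mu_{i}$ subsets of $\tau_{i}$, we have $2^{\tau_{i}}=\mu_{i}$ in $M_{0}$. By \eqref{eq:W} and Lemma \ref{lem:cc}, $M_{0}$ satisfies
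\[
2^{\kappa_{i}}=\mu_{i}^{\kappa_{i}}=\kappa_{i+1},\qquad\ded\kappa_{i}\leq\mu_{i},\qquad\ded^{2}\kappa_{i}\leq2^{\mu_{i}}=\kappa_{i+1}.
\]
By induction $\ded^{2n}\aleph_{1}\leq\kappa_{n}=\beth_{n}(\aleph_{1})$ for $n\leq N$, and Theorem \ref{thm:upper}(1) gives equality.
\end{proof}

\begin{problem}
By Theorems \ref{thm:upper} and \ref{thm:magidor}, the statement ``$\ded^{3}\kappa<\beth_{2}(\kappa)$ for some $\kappa$'' implies the existence of $0^{\sharp}$ and is consistent relative to two supercompact cardinals. What is its exact consistency strength?
\end{problem}

\section{On two-cardinal models}\label{sec:models}

Given a theory with a distinguished unary predicate $P_{0}$, a $(\lambda,\kappa)$-model is a model of size $\lambda$ in which $P_{0}$ has size $\kappa$. Chernikov and Shelah used Fact \ref{fac:CS} to show that Vaught's two-cardinal theorem remains optimal for dependent theories. Their examples are chains of $m$ dense linear orders, and have the following properties.

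\begin{fact}\label{fac:Tm}
\cite[Section 3]{CS} For each $1\leq m<\omega$ there is a complete dependent theory $T_{m}$, in a finite language containing $P_{0}$, such that:
\begin{enumerate}
\item if $T_{m}$ has a $(\lambda,\kappa)$-model, then $\lambda\leq\ded^{m}\kappa$;
\item if $\lambda_{0}<\ldots<\lambda_{m}$ are infinite and $\lambda_{j+1}\leq^{+}\ded\lambda_{j}$ for $j<m$, then $T_{m}$ has a $(\lambda_{m},\lambda_{0})$-model.
\end{enumerate}
\end{fact}

Fact \ref{fac:CS}(2) yields $(\beth_{n}(\kappa),\kappa)$-models of $T_{6n}$. We can now give the optimal index.

\begin{cor}
Let $1\leq n<\omega$.
\begin{enumerate}
\item $T_{2n}$ has a $(\beth_{n}(\kappa),\kappa)$-model for every infinite $\kappa$.
\item Relative to $n$ supercompact cardinals, it is consistent that no $T_{m}$ with $m<2n$ has a $(\beth_{n}(\aleph_{1}),\aleph_{1})$-model.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\lambda_{0}=\kappa$. Given $\lambda_{2j}$, let $\lambda$ be provided by Theorem \ref{thm:attained} for $\lambda_{2j}$, and put $\lambda_{2j+1}=\lambda+\lambda_{2j}^{+}$ and $\lambda_{2j+2}=2^{\lambda_{2j}}+\lambda_{2j+1}^{+}$. Since $\rho^{+}\leq^{+}\ded\rho$ for every infinite $\rho$, the sequence $\lambda_{0},\ldots,\lambda_{2n}$ satisfies the assumption of Fact \ref{fac:Tm}(2). The resulting model has size $\lambda_{2n}\geq\beth_{n}(\kappa)$. Take an elementary submodel of size $\beth_{n}(\kappa)$ containing all of $P_{0}$.

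(2) In the model of Theorem \ref{thm:magidor} with $N=n$ we have $\ded^{m}\aleph_{1}<\beth_{n}(\aleph_{1})$ for $m<2n$, so Fact \ref{fac:Tm}(1) applies.
\end{proof}

\end{document}
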